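\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\rm{(\roman*)},itemsep=3pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}[2]{\mathcal{C}(#1,#2)}
\newcommand{\cl}[2]{[#1]^{(#2)}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Lagrangians of 3-graphs]{Lagrangians of 3-graphs:\\ A short proof that colex is best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruslys, Letzter and Morrison proved that, for large $m$, no $3$-uniform hypergraph with $m$ edges has a larger Lagrangian than the initial segment of colex, as Frankl and F\"uredi had conjectured. We give a short, self-contained proof, which works for every $m$. The same method recovers their description of the maximisers that are close to a clique, in every uniformity.
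\end{abstract}

\maketitle

\section{Introduction}

Lagrangians entered extremal combinatorics through the proof of Tur\'an's theorem by Motzkin and Straus~\cite{MS}. Since the work of Frankl and R\"odl~\cite{FR} they have been a standard tool for hypergraph Tur\'an problems; see the survey of Keevash~\cite{Kee}. An \emph{$r$-graph} is a finite family of $r$-element subsets of $\N$, and the \emph{Lagrangian} of an $r$-graph $G$ is
\[
  \lambda(G):=\max\Big\{\sum_{e\in G}\prod_{v\in e}w(v)\;:\; w\ge 0,\ \sum_v w(v)=1\Big\}.
\]
Let $\col{m}{r}$ consist of the first $m$ sets of size $r$ in the colex order, where $A$ precedes $B$ if $\max(A\triangle B)\in B$. Frankl and F\"uredi~\cite{FF} conjectured in 1989 that $\lambda(G)\le\lambda(\col{m}{r})$ whenever $G$ is an $r$-graph with $m$ edges. For $r=2$ this follows from~\cite{MS}. Gruslys, Letzter and Morrison showed that it fails for each $r\ge4$~\cite{GLM1}, and that it holds for $r=3$ and sufficiently large $m$~\cite{GLM2}. Our main purpose is to give a short proof of the latter result. The proof needs no assumption on $m$.

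\begin{thm}\label{thm:main}
For every $m\ge1$, every $3$-graph $G$ with $m$ edges satisfies $\lambda(G)\le\lambda(\col{m}{3})$.
\end{thm}

To describe earlier work, write $m=\binom t3-a$ with $0\le a<\binom{t-1}2$. Talbot~\cite{Tal} showed that it is enough to consider $3$-graphs on $t$ vertices, and settled the cases $a\le2$ and $a\ge 2t-3$. Tang, Peng, Wang and Peng~\cite{TPWP} dealt with $a\le6$. The bound $2t-3$ was lowered to about $3t/2$ by Tang, Peng, Zhang and Zhao~\cite{TPZZ}, to $t+O(t^{3/4})$ by Tyomkyn~\cite{Tyo}, and to $t+O(t^{2/3})$ by Lei, Lu and Peng~\cite{LLP}. For large $t$, the range $a\ge t-2$ was completed in~\cite{GLM1}. The proof in~\cite{GLM2} builds on that paper. It treats $t^{0.01}\le a<t-2$ by swapping edges and $5\le a<t^{0.01}$ by an asymptotic expansion of the Lagrangian, and it quotes earlier results for $a\le4$. Here one inequality handles all these ranges together, and none of the above results is used. As far as we know, Theorem~\ref{thm:main} has not previously been proved for all $m$.

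The second principal result of~\cite{GLM2} identifies the maximisers close to a clique, for all $r\ge3$. It can be derived from the same inequality.

\begin{thm}[\cite{GLM2}]\label{thm:range}
Let $r\ge3$, let $t$ be sufficiently large, let $r+2\le a\le t-r+1$ with $(r,a)\ne(3,t-2)$, and put $m=\binom tr-a$. If $G$ has the largest Lagrangian among $r$-graphs with at most $m$ edges, then $G$ is isomorphic to $\col{m}{r}$.
\end{thm}

The pair $(3,t-2)$ has to be excluded, because in that case the clique $\cl{t-1}{3}$ is a maximiser too.

\subsection{The role of squared degrees}

Let $G$ be obtained from the clique $\cl t3$ by deleting $a\le t-2$ edges, and give each vertex $v$ a weight $1-d_v$. Compared with a uniformly weighted clique, we lose in two ways: we pay for the uneven weights, roughly in proportion to $\sum_v d_v^2$, and we pay the weight of the deleted edges. Lemma~\ref{lem:key} rearranges the deficits $d_v$ to suit the colex graph, whose deleted edges all share a pair, without increasing either loss. Its only combinatorial input is that such a family has the largest possible sum of squared degrees.

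The importance of that sum for this problem was discovered in~\cite{GLM1,GLM2}, where it arises as a term in an asymptotic expansion. What is new here is that it can be used with no error term. A change of variable makes the first loss exactly a sum of squares, and the intermediate value theorem provides a scale at which the rearrangement preserves the total weight.

Section~\ref{sec:prelims} contains the notation and the key inequality. We reduce to $t$ vertices in Section~\ref{sec:support} and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:compare}. Section~\ref{sec:range}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:range}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions and standard facts}

A \emph{weighting} is a non-zero, finitely supported function $w:\N\to[0,\infty)$. We do not normalise its \emph{total} $|w|:=\sum_v w(v)$. Put $w(e):=\prod_{v\in e}w(v)$ and $w(G):=\sum_{e\in G}w(e)$, so that $w(G)\le\lambda(G)|w|^r$. We call $w$ \emph{optimal} for $G$ if equality holds, and \emph{decreasing} if $w(1)\ge w(2)\ge\cdots$. The links of a vertex and of a pair are denoted by $N(v)$ and $N(u,v)$. For $G\subseteq\cl tr$, the members of $\overline G:=\cl tr\setminus G$ are the \emph{non-edges} of $G$.

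An $r$-graph is \emph{left-compressed} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. If $w$ is decreasing, such replacements do not lower weights, so $G$ can be made left-compressed without changing $|G|$ or decreasing $w(G)$. The following facts are standard; see~\cite{FR}.

\begin{lem}\label{lem:basic}
Let $w$ be optimal for an $r$-graph $G$, and let $u,v$ be distinct vertices of positive weight.
\begin{enumerate}
\item\label{it:link} $w(N(v))=r\lambda(G)|w|^{r-1}$.
\item\label{it:max} $w(v)\le|w|/r$.
\item\label{it:move} Moving all the weight of $v$ to $u$ decreases $w(G)$ by exactly $w(v)^2\,w(N(u,v))$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{it:link}, differentiate $w(G)/|w|^r$ with respect to $w(v)$. Then \ref{it:max} follows from $w(v)w(N(v))\le w(G)$. Moving weight $\eps$ from $v$ to $u$ changes $w(G)$ by $\eps\big(w(N(u))-w(N(v))\big)-\eps^2w(N(u,v))$, and the first term vanishes by \ref{it:link}. This gives \ref{it:move}.
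\end{proof}

\subsection{Concentrating the deficit}

Let $M\subseteq\cl tr$ have $a\ge1$ members, and let $p_v$ be the degree of $v$ in $M$. Define
\[
  \Gamma:=\sum_{e\ne f}\big(r-1-|e\cap f|\big)\ge0,
\]
where the sum is over ordered pairs of distinct members of $M$. Double counting, as in the proof of \cite[Proposition 1.5]{GLM2}, gives
\begin{equation}\label{eq:squares}
  \sum_v p_v^2=\sum_{e,f\in M}|e\cap f|=(r-1)a^2+a-\Gamma .
\end{equation}
Throughout, $I:=\{t-r+2,\dots,t\}$ is the set of the last $r-1$ vertices. In the next lemma, $s_v$ measures the deficit of $v$ and $g$ converts deficits into weights; the example to keep in mind is $g(s)=1-s$.

\begin{lem}\label{lem:key}
Let $c>0$ and let $g:(-\infty,c]\to[0,\infty)$ be strictly decreasing, convex and log-concave, with $g(c)=0$. Let $0\le s_1\le\dots\le s_t\le c$. There is $\beta\in[0,c/a]$, determined by $M$ and $(c,s_1,\dots,s_t)$ and continuous in the latter, such that the numbers $\alpha_v:=\max\{s_v,a\beta\}$, for $v\in I$, satisfy
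\begin{align}
  a\,g(\beta)\prod_{v\in I}g(\alpha_v)&\le\sum_{e\in M}\prod_{v\in e}g(s_v),\label{eq:prod}\\
  a\beta^2+\sum_{v\in I}\alpha_v^2&\le\sum_{v\in[t]}s_v^2-\Gamma\beta^2.\label{eq:norm}
\end{align}
\end{lem}

\begin{proof}
Put $T:=\frac1a\sum_v p_vs_v$. The equation $x+\sum_{v\in I}\max\{s_v,ax\}=T$ has a unique real root, which is continuous in $(s_1,\dots,s_t)$. Let $\beta$ be the point of $[0,c/a]$ nearest to this root. Then $\beta+\sum_{v\in I}\alpha_v$ is at least $T$ if $\beta<c/a$, and at most $T$ if $\beta>0$.

For \eqref{eq:prod} we may assume that every $\alpha_v$ is less than $c$, as otherwise the left side is zero. In particular $\beta<c/a$. Fix $e\in M$ and consider the $r$ numbers $s_v$ with $v\in e$. The largest is at most $\alpha_t$, the second largest is at most $\alpha_{t-1}$, and so on. Raise each of the $r-1$ largest in turn to the corresponding $\alpha_v$, each time lowering the smallest by the same amount. Every step moves two numbers apart while keeping their sum, so log-concavity gives
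\[
  \prod_{v\in e}g(s_v)\ge g(T_e)\prod_{v\in I}g(\alpha_v),\qquad\text{where }\ T_e:=\sum_{v\in e}s_v-\sum_{v\in I}\alpha_v .
\]
The average of $T_e$ over $M$ is $T-\sum_{v\in I}\alpha_v\le\beta$. As $g$ is convex and decreasing, $\sum_e g(T_e)\ge a\,g(\beta)$, and \eqref{eq:prod} follows.

Now let $Q$ be the left side of \eqref{eq:norm}. Put $\gamma_v:=\alpha_v-a\beta\ge0$ for $v\in I$ and $\gamma_v:=0$ otherwise, and let $q_v:=\beta p_v+\gamma_v$. By \eqref{eq:squares} and $p_v\le a$,
\[
  \sum_v q_v^2\le\beta^2\big((r-1)a^2+a-\Gamma\big)+\sum_{v\in I}\big(2a\beta\gamma_v+\gamma_v^2\big)=Q-\Gamma\beta^2 .
\]
Since $s_v=\alpha_v$ whenever $\gamma_v>0$, we also have
\[
  \sum_v s_vq_v=a\beta T+\sum_{v\in I}\gamma_v\alpha_v\ge a\beta\Big(\beta+\sum_{v\in I}\alpha_v\Big)+\sum_{v\in I}\gamma_v\alpha_v=Q .
\]
Hence $\sum_v s_v^2\ge\sum_v(2s_vq_v-q_v^2)\ge Q+\Gamma\beta^2$.
\end{proof}

We shall apply the lemma with $g(0)=1$ and $a\le t-r+1$. The non-edges of the colex graph $H:=\col{\binom tr-a}{r}$ are then $a$ sets of the form $I\cup\{v\}$. The \emph{concentrated weighting} $w'$ gives weight $g(\alpha_v)$ to each $v\in I$, weight $g(\beta)$ to the $a$ other vertices that lie in non-edges of $H$, and weight $1$ to the rest of $[t]$. Thus the left side of \eqref{eq:prod} is $w'(\overline H)$.

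\section{Reducing to $t$ vertices}\label{sec:support}

The result of this section is due to Talbot~\cite{Tal}, as is the idea of trading the edges at the lightest vertex for non-edges elsewhere. We give a shorter proof.

\begin{lem}\label{lem:support}
If $1\le m\le\binom t3$, then the largest Lagrangian of a $3$-graph with at most $m$ edges is attained by a subgraph of $\cl t3$.
\end{lem}

\begin{proof}
Among all maximisers $G$ and their optimal weightings $w$, choose a pair for which the support of $w$ is smallest. We may assume that the support is $[n]$, that $w$ is decreasing with $w(1)=1$, and that $G\subseteq\cl n3$ is left-compressed. Suppose that $n>t$.

Write $x:=w(n-1)$, $y:=w(n)$ and $B:=w(N(n-1,n))$. Let $\tilde w$ be obtained by moving the weight of $n$ to $n-1$, so that $\tilde w(G)=w(G)-y^2B$ by Lemma~\ref{lem:basic}\ref{it:move}. The minimality of $n$ gives $B>0$. Therefore $\{v,n-1,n\}$ is an edge precisely for $v\in[b]$, where $b\ge1$ and $1\le B\le b$, and every triple that meets $[b]$ is an edge.

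Put $k:=n-1-b\ge1$. The vertex $n$ lies in at least $bk$ edges, and $m\le\binom{n-1}3$, so there are at least $bk$ non-edges inside $[n-1]$. They all avoid $[b]$, so $\binom k3\ge bk$ and hence $k\ge4$. It suffices to find at most $bk$ of these non-edges with total $\tilde w$-weight at least $y^2B$. Indeed, deleting $n$ and adding them would give a maximiser for which $\tilde w$ is optimal, contradicting the choice of $n$.

If $x\ge1/k$, then any $bk$ of them will do, since $bkx^3\ge y^2B$. So suppose that $y\le x<1/k\le1/4$. Let $A:=w(2)+\dots+w(n-2)$; as $|w|\ge3$ by Lemma~\ref{lem:basic}\ref{it:max}, we have $A>3/2$. Let $P$ be the total weight of the pairs in $\{2,\dots,n-2\}$, and let $L$ be the total weight of the pairs in $[n-2]$ that form a non-edge with $n-1$. The links of $1$ and $n-1$ have the same weight, so
\[
  P+(x+y)A+xy=P+A-L+yB,\qquad\text{whence}\qquad L=(1-x-y)A-xy+yB>\tfrac12+yB.
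\]
Consider the non-edges inside $[n-1]$ that contain $n-1$. There are fewer than $k^2$ of them, and their total $\tilde w$-weight is $(x+y)L\ge2yL$. If there are at most $bk$, take them all, and note that $2yL>y^2B$. Otherwise take the heaviest $bk$, whose weight is at least $(b/k)\cdot2yL>by/k>y^2B$.
\end{proof}

\section{Comparing with colex}\label{sec:compare}

The aim of this section is to prove the following proposition.

\begin{prop}\label{prop:compare}
Let $t\ge5$ and $1\le a\le t-2$. If $G\subseteq\cl t3$ has $a$ non-edges and $H:=\col{\binom t3-a}{3}$, then $\lambda(G)\le\lambda(H)$.
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ with $\binom{t-1}3<m\le\binom t3$ and put $a:=\binom t3-m$. By Lemma~\ref{lem:support}, and since adding edges cannot decrease the Lagrangian, we may assume that $G$ is a subgraph of $\cl t3$ with $m$ edges. If $t\le4$ or $a=0$, there is only one such graph up to isomorphism. Otherwise, if $a\le t-2$, apply Proposition~\ref{prop:compare}.

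If $a>t-2$, add edges to $G$ until $t-2$ non-edges remain. The proposition then gives $\lambda(G)\le\lambda(H)$, where $H$ consists of the triples in $[t]$ that do not contain both $t-1$ and $t$. In $H$ these two vertices have the same link, so the weight of $t$ can be moved to $t-1$ without loss. Hence $\lambda(H)=\lambda(\cl{t-1}3)\le\lambda(\col m3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $S\in[3,t]$ be a parameter, to be fixed at the end. Define
\[
  f(x):=(1-x)^2(3S-4-2x)=3S-4-6(S-1)x+3Sx^2-2x^3,
\]
and, for $F\subseteq\cl t3$ and any weighting $u$ supported in $[t]$, define
\[
  \cost(u,F):=\sum_{v\in[t]}f(u(v))+6u(\overline F).
\]
If $|u|=S$, then $6u(\cl t3)=S^3-3S\sum_vu(v)^2+2\sum_vu(v)^3$, and so
\begin{equation}\label{eq:cost}
  6u(F)=S^3-6S(S-1)+t(3S-4)-\cost(u,F).
\end{equation}
Let $w$ be an optimal weighting of $G$, supported in $[t]$ and scaled so that $|w|=S$. Relabelling $G$, we may assume that $w$ is decreasing. By \eqref{eq:cost}, it is enough to find, for some $S$, a weighting $w'$ with $|w'|=S$ and $\cost(w',H)\le\cost(w,G)$.

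We measure deficits by a square root of $f$. For $x\ge0$ let
\[
  \varphi(x):=(1-x)\sqrt{3S-4-2\min\{x,1\}},
\]
so that $\varphi^2=f$ on $[0,1]$, and put $c:=\varphi(0)$.

\begin{claim}\label{cl:g}
The function $\varphi$ has an inverse $g:(-\infty,c]\to[0,\infty)$, which is strictly decreasing, convex and log-concave.
\end{claim}

\begin{proof}
The function $\varphi$ is continuously differentiable, is linear on $[1,\infty)$, and satisfies
\[
  -\varphi'(x)=\frac{3(S-1-x)}{\sqrt{3S-4-2x}}>0\qquad(0\le x\le1).
\]
The logarithmic derivative of this expression is $\frac1{3S-4-2x}-\frac1{S-1-x}<0$. Thus $\varphi$ is strictly decreasing and convex, and so is $g$. Since $S\ge3$, the function $x(S-1-x)$ increases on $[0,1]$, and therefore $-x\varphi'(x)$ increases on $[0,\infty)$. At $x=g(s)$ we have $(\log g)'(s)=1/(x\varphi'(x))$, so $(\log g)'$ is decreasing.
\end{proof}

Put $s_v:=\varphi(\min\{w(v),1\})$, so that $g(s_v)\le w(v)$. We also have $s_v^2\le f(w(v))$: this is an equality if $w(v)\le1$, and otherwise $s_v=0<f(w(v))$ because $w(v)\le S/3$. Apply Lemma~\ref{lem:key} with $M=\overline G$, and let $w'$ be the concentrated weighting. All its values lie in $[0,1]$, so \eqref{eq:prod} and \eqref{eq:norm} give
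\begin{equation}\label{eq:gain}
  \cost(w',H)=a\beta^2+\alpha_{t-1}^2+\alpha_t^2+6w'(\overline H)\le\cost(w,G)-\Gamma\beta^2 .
\end{equation}

It remains to arrange that $|w'|=S$. The total $|w'|$ is a continuous function of $S\in[3,t]$, and it never exceeds $t$. So if $|w'|\ge3$ when $S=3$, the intermediate value theorem gives a suitable $S$.

Otherwise fix $S=3$, and write $x:=w'(t-1)$, $y:=w'(t)$ and $z:=g(\beta)$. Increase the common weight $z$ of the $a$ vertices until $|w'|=3$; this happens with $z\le1$, since $t-2\ge3$. During the increase we have $x+y+3z\le|w'|<3$, so $1-z>\frac23\sqrt{xy}$ and
\[
  (1-z)(2-z)=(1-z)+(1-z)^2>\tfrac23\sqrt{xy}+\tfrac49xy\ge xy.
\]
The derivative of $\cost(w',H)$ with respect to $z$ is $6a\big(xy-(1-z)(2-z)\big)<0$. Hence the cost only falls, and the resulting weighting is as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

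\section{Identifying the maximisers}\label{sec:range}

In this section we prove Theorem~\ref{thm:range}. Here $r\ge3$ is fixed, $t$ is large, and implied constants depend only on $r$. We write $\sigma_j$ for the $j$th elementary symmetric polynomial. If some numbers in $[0,1]$ have sum $A\ge j$, then $A(A-1)\cdots(A-j+1)\le j!\,\sigma_j\le A^j$. We also use $\lambda(\cl tr)=\binom tr/t^r$, which is Maclaurin's inequality.

We need a version of Lemma~\ref{lem:support} for all $r$. It was proved in~\cite{GLM1} and, in a similar form, by Lei and Lu~\cite{LL}. The opening estimates below follow~\cite{GLM1,Tyo}, and the rest is the argument of Section~\ref{sec:support}.

\begin{lem}\label{lem:support-r}
Let $\binom{t-1}r\le m\le\binom tr$, let $G$ have the largest Lagrangian among $r$-graphs with at most $m$ edges, and let $w$ be an optimal weighting whose largest value is $1$. Then $|w|=\Omega(t)$, and at most $t$ vertices have positive weight.
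\end{lem}

\begin{proof}
Assume that $w$ is decreasing with support $[n]$, and discard the edges that are not inside $[n]$. We have $r!\lambda(G)\ge r!\lambda(\cl{t-1}r)=1-O(1/t)$ and
\[
  r\lambda(G)|w|^{r-1}=w(N(1))\le(|w|-1)^{r-1}/(r-1)!,
\]
so $|w|=\Omega(t)$. By Lemma~\ref{lem:basic}\ref{it:link}, every vertex of $[n]$ has degree $\Omega(t^{r-1})$, and so $n=O(t)$.

Suppose that $n>t$. Define $x$, $y$ and $\tilde w$ as in Lemma~\ref{lem:support}, and let $\delta=\Omega(t^{r-1})$ be the degree of $n$. There are at least $\delta$ non-edges inside $[n-1]$. By the maximality of $G$ and Lemma~\ref{lem:basic}\ref{it:move}, any family of at most $\delta$ of them has $\tilde w$-weight $O(y^2t^{r-2})$. In particular $\delta x^r=O(y^2t^{r-2})$, which gives $y\le x=o(1)$.

Let $E_j:=\sigma_j(w(2),\dots,w(n-2))=\Theta(t^j)$, and let $L$ be the total weight of the $(r-1)$-subsets of $[n-2]$ that form a non-edge with $n-1$. Then
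\[
  E_{r-1}+E_{r-2}-L\le w(N(n-1))=w(N(1))\le E_{r-1}+(x+y)E_{r-2}+xyE_{r-3},
\]
so $L=\Omega(t^{r-2})$. There are $O(\delta)$ such non-edges, so some family of at most $\delta$ of them has $\tilde w$-weight $\Omega(yt^{r-2})$. As $y=o(1)$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $H:=\col mr$. By the assumptions on $a$, every pair in $I$ lies in an edge of $H$. Giving weight $1/2$ to $t-1$ and $t$, and weight $1$ to the other vertices, shows that $\lambda(H)>\lambda(\cl{t-1}r)$. By Lemma~\ref{lem:support-r}, an optimal weighting $w$ of $G$ therefore has exactly $t$ vertices in its support. We may assume that $w$ is decreasing with support $[t]$. Then $G$ has $m$ edges inside $[t]$, since otherwise we could delete the edges outside $[t]$ and add one inside. Let $M:=\overline G$, and suppose that the members of $M$ do not have $r-1$ vertices in common, as otherwise $G$ is isomorphic to $H$.

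\begin{claim}\label{cl:gap}
$\Gamma\ge a/3$.
\end{claim}

\begin{proof}
Call two $r$-sets adjacent if they share exactly $r-1$ vertices. If $e$ and $f$ are adjacent, then a set adjacent to both either contains $e\cap f$ or lies in $e\cup f$, and a set of the first kind is not adjacent to one of the second. So pairwise adjacent sets either share $r-1$ vertices or number at most $r+1$ (this is \cite[Proposition 1.5]{GLM2}). As $a\ge r+2$, some distinct $e,f\in M$ are not adjacent. At most four $r$-sets are adjacent to both, so $\Gamma\ge2\max\{1,a-5\}\ge a/3$.
\end{proof}

\begin{claim}\label{cl:equal}
After rescaling, $w$ is optimal for $H$ and equals $1$ on $[t]\setminus I$.
\end{claim}

\begin{proof}
First let $r=3$, and take $S$ from the proof of Proposition~\ref{prop:compare}. As $G$ is a maximiser, equality holds in \eqref{eq:gain} and $\Gamma\beta^2=0$, so $\beta=0$. Then $\alpha_v=s_v$ on $I$, and equality forces $f(w(v))=0$, that is $w(v)=1$, for $v\in[t]\setminus I$. Hence $w=w'$, which is optimal for $H$.

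Now let $r\ge4$. Scale $w$ for the moment so that $w(1)=1$. As the links of $1$ and $v\neq 1$ have the same weight,
\[
  (1-w(v))\cdot\sigma_{r-2}\big(w(u):u\in[t]\setminus\{1,v\}\big)\le p_v .
\]
Since $|w|=\Omega(t)$, this gives $\sum_v(1-w(v))=O(at^{2-r})=O(1/t)$. Now rescale $w$ to have total $S\in[t-t^{-1/2},t]$, which multiplies it by $1+O(t^{-3/2})$. The deficits $d_v:=1-w(v)$ then satisfy $\sum_v|d_v|=O(t^{-1/2})$ and $\sum_vd_v^2=O(t^{-2})$.

Apply Lemma~\ref{lem:key} with $g(s)=1-s$ and $s_v=\max\{d_v,0\}$. Let $w'$ be the concentrated weighting and put $d'_v:=1-w'(v)$. By \eqref{eq:norm} we have $a\beta\le\alpha_v=O(1/t)$ for $v\in I$, so $|w'|\in[t-t^{-1/2},t]$. By continuity we can choose $S$ so that $|w'|=S$.

Let $\Delta:=\sum_vd_v^2-\sum_v(d_v')^2$, so that $\Delta\ge a\beta^2/3$ by \eqref{eq:norm} and Claim~\ref{cl:gap}. Let $J:=\{v:d_v\ne d'_v\}$. If $v\in I\cap J$ then $d_v'=a\beta$, so $\sum_{v\in J}(d'_v)^2\le ra^2\beta^2$ and
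\begin{equation}\label{eq:J}
  \sum_{v\in J}\big(d_v^2+(d'_v)^2\big)\le\Delta+2ra^2\beta^2=O(a\Delta).
\end{equation}
The vectors $d$ and $d'$ have equal sums, so $\sigma_2(d')-\sigma_2(d)=\Delta/2$. Both have $\ell_1$-norm $O(t^{-1/2})$, so by \eqref{eq:J} their $k$th power sums differ by $O(t^{-(k-2)/2}a\Delta)$ for $2\le k\le r$. Newton's identities now give $\sigma_j(d')-\sigma_j(d)=O(t^{-1/2}a\Delta)$ for $3\le j\le r$. As $a\le t$, we obtain
\[
  w'(\cl tr)-w(\cl tr)=\sum_{j=2}^r(-1)^j\binom{t-j}{r-j}\big(\sigma_j(d')-\sigma_j(d)\big)=\Big(\frac12+o(1)\Big)\binom{t-2}{r-2}\Delta .
\]
Moreover $w'(\overline H)\le w(M)$ by \eqref{eq:prod}. Since $G$ is a maximiser, it follows that $\Delta=0$ and that $w'$ is optimal for $H$. Thus $\beta=0$, and $w=w'$ by \eqref{eq:J}.
\end{proof}

For distinct $u,v\in I$, the weights of the links of $u$ and $v$ in $H$ differ by $(w(v)-w(u))\,w(N(u,v))$, and $w(N(u,v))>0$. So Lemma~\ref{lem:basic}\ref{it:link} shows that $w$ is constant on $I$. This constant is less than $1$, for otherwise $w$ would be uniform and $H$ would be regular. Hence the $r$-sets containing $I$ all have the same weight, and every other $r$-set in $[t]$ is strictly heavier. Since $w(M)=w(\overline H)$, every member of $M$ contains $I$, a contradiction.
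\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} confirms the conjecture of Frankl and F\"uredi for $3$-graphs of every size. Two features of the case $r=3$ make the comparison exact. At a fixed total weight, the weight of a clique is a sum of functions of single vertex weights, as in \eqref{eq:cost}. Also, the colex graph with at most $t-2$ non-edges has them all through one pair, and having $t-2$ such non-edges already brings the Lagrangian down to that of $\cl{t-1}3$. For $r\ge4$, at most $t-r+1$ non-edges can share $r-1$ vertices, so Lemma~\ref{lem:key} says nothing about the range of the counterexamples in~\cite{GLM1}. It would be interesting to find an analogue of the lemma there, which might bear on the suggestion in~\cite{GLM2} that the non-edges of a maximiser have the largest possible sum of squared degrees.

\begin{thebibliography}{99}

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Extremal problems whose solutions are the blow-ups of the small Witt-designs}, J. Combin. Theory Ser. A \textbf{52} (1989), 129--147.

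\bibitem{FR} P. Frankl and V. R\"odl, \emph{Hypergraphs do not jump}, Combinatorica \textbf{4} (1984), 149--159.

\bibitem{GLM1} V. Gruslys, S. Letzter and N. Morrison, \emph{Hypergraph Lagrangians I: the Frankl--F\"uredi conjecture is false}, Adv. Math. \textbf{365} (2020); arXiv:1807.00793.

\bibitem{GLM2} V. Gruslys, S. Letzter and N. Morrison, \emph{Lagrangians of hypergraphs II: When colex is best}, Israel J. Math. \textbf{242} (2021); arXiv:1907.09797. Statement numbers refer to the arXiv version.

\bibitem{Kee} P. Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, Cambridge University Press, 2011, 83--139.

\bibitem{LL} H. Lei and L. Lu, \emph{On hypergraph Lagrangians and Frankl--F\"uredi's conjecture}, arXiv:1806.11259.

\bibitem{LLP} H. Lei, L. Lu and Y. Peng, \emph{On Lagrangians of $3$-uniform hypergraphs}, arXiv:1806.10846.

\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

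\bibitem{Tal} J. Talbot, \emph{Lagrangians of hypergraphs}, Combin. Probab. Comput. \textbf{11} (2002), 199--216.

\bibitem{TPWP} Q. Tang, H. Peng, C. Wang and Y. Peng, \emph{On Frankl and F\"uredi's conjecture for $3$-uniform hypergraphs}, arXiv:1211.7056.

\bibitem{TPZZ} Q. Tang, Y. Peng, X. Zhang and C. Zhao, \emph{Connection between the clique number and the Lagrangian of $3$-uniform hypergraphs}, Optim. Lett. \textbf{10} (2016), 685--697.

\bibitem{Tyo} M. Tyomkyn, \emph{Lagrangians of hypergraphs: the Frankl--F\"uredi conjecture holds almost everywhere}, J. Lond. Math. Soc. \textbf{96} (2017), 584--600.

\end{thebibliography}

\end{document}
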